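\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\nc}{NC}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_2}

\begin{document}
\title{Short loops in the noncrossing partition complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, for every $n$, a loop of length less than $2\pi$ in the diagonal link of the noncrossing partition lattice $\nc_n$ splits, up to Kreweras duality. That is, the $n$ strands can be given two colours so that the colours are never joined above a certain explicit level. We also show that each colour has at least four strands if the loop is an unshrinkable closed geodesic. This is a partial result towards the conjecture of Brady and McCammond that these links are CAT(1). We do not prove the conjecture.
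\end{abstract}

\section{Introduction}

The diagonal link $L_n$ is a piecewise spherical complex that records the chains of noncrossing partitions of $n$ points on a circle. Its definition is recalled in Section \ref{defnsection}. Brady and McCammond \cite{BM} conjectured that $L_n$ is always CAT(1), and showed that this would make every braid group a CAT(0) group. The conjecture is listed as open in \cite{DR}.

Jeong proved the following, extending the cases $n\leq5$ in \cite{BM} and $n=6$ in \cite{HKS}.

\begin{theorem}[\cite{Jeong}]\label{jeongthm}
The complex $L_n$ is CAT(1) for $n\leq7$.
\end{theorem}

These proofs work by analysing the faces at which a short closed geodesic could turn, for a fixed small $n$. Here we prove two statements that hold for all $n$.

A point $x\in L_n$ assigns to each pair of strands $i,j$ the level $x_{ij}$ at which they are joined. There is an isometry $x\mapsto x^*$ of $L_n$ given by the Kreweras complement. Loops in $L_n$ will be piecewise geodesic and of unit speed.

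\begin{definition}
A \textit{splitting} of a loop $f\colon\R/\ell\mathbb{Z}\to L_n$ is a colouring of the strands red and blue, using both colours, together with a continuous function $a$ on $\R/\ell\mathbb{Z}$, such that $a''+a\leq0$ and
\[f_{ij}(t)\leq a(t)\quad\text{for all $t$, whenever $i$ is red and $j$ is blue.}\]
\end{definition}

\begin{theorem}\label{splitthm}
Let $n\geq3$, and let $f$ be a loop in $L_n$ of length $\ell$, with $\pi\leq\ell<2\pi$. Then $f$ or $f^*$ has a splitting. Moreover we may take $a(t)=-c\cos(t-s)$ for $|t-s|\leq\ell/2$, for some $c\geq0$ and some $s$.
\end{theorem}

A shorter loop can be traversed several times, so the hypothesis $\ell\geq\pi$ costs nothing. Say a loop is \textit{shrinkable} if it can be contracted through loops of length less than $2\pi$.

\begin{theorem}\label{fourthm}
Let $f$ be a closed local geodesic in $L_n$ of length less than $2\pi$ that is not shrinkable, traversed often enough to have length in $[\pi,2\pi)$. Then any splitting of $f$ has at least four strands of each colour.
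\end{theorem}

These results reduce the conjecture to the study of split geodesics, and they give a new proof of Theorem \ref{jeongthm} that needs no enumeration of faces. They fall short of the conjecture, and do not by themselves settle any further value of $n$.

The idea of the proof of Theorem \ref{splitthm} is to view $f$ as a loop of filtrations of a vector space and count how often its levels cross a sinusoid. A Crofton formula shows that some sinusoid is crossed too few times, and linear algebra turns this deficit into a colouring. Theorem \ref{fourthm} then comes from a family of convex functions.

Several ingredients have precedents. The representation of noncrossing partitions by subspaces is used in \cite{BM,HKS}. The crossing count is a version of the area formula for hedgehogs \cite{LLR}. The choice of subspace in Section \ref{choosingsection} imitates the wall-crossing argument for Bogomolov's inequality (see \cite{HL}), with loops of filtrations in the place of Klyachko's toric vector bundles \cite{Klyachko}. Shrinking loops towards special vertices is the method of \cite{HKS}. Panov and Petrunin \cite{PP} use convex functions in a similar way for a different space associated to the braid group.

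Sections \ref{defnsection} and \ref{filtrationsection} set up notation. Sections \ref{countingsection} and \ref{choosingsection} contain the steps of the proof of Theorem \ref{splitthm}, and Sections \ref{convexsection} and \ref{smallsection} those of Theorem \ref{fourthm}. Section \ref{proofsection} completes both proofs.

\section{The definition of the diagonal link}\label{defnsection}

Place $n\geq3$ \textit{strands} $1,\ldots,n$ around a circle, and set $r=n-1$. The rank $\rho(A)$ of a partition $A$ is the number of strands minus the number of blocks.

\begin{definition}
A point $x$ of $X_n$ is a family of real numbers $x_{ij}=x_{ji}$, for $i\neq j$, such that for each $\alpha\in\R$ the relation `$i=j$ or $x_{ij}\geq\alpha$' defines a noncrossing partition $x^\alpha$. The \textit{heights} $\lambda_1\geq\cdots\geq\lambda_r$ of $x$ are given by $\rho(x^\alpha)=\#\{k:\lambda_k\geq\alpha\}$.

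The points whose partitions all lie in a given maximal chain of $\nc_n$ form a sector, which the heights identify with $\{\lambda_1\geq\cdots\geq\lambda_r\}\subset\R^r$. Give $X_n$ the resulting path metric. The \textit{diagonal link} $L_n$ is the subset on which $\sum\lambda_k=0$ and $\sum\lambda_k^2=1$, with its own path metric.
\end{definition}

Thus $X_n$ is the product of $\R$ and the Euclidean cone on $L_n$. The squared speed of a path in $X_n$ is $\sum(\lambda_k')^2$ almost everywhere. Write $x^{>\alpha}$ for the partition defined by $x_{ij}>\alpha$.

Let $K(A)$ be the Kreweras complement of $A$, a noncrossing partition of the $n$ gaps between strands. Define $x^*$ by $(x^*)^\alpha=K(x^{>-\alpha})$. This negates the heights, and is an isometry.

\begin{definition}
A continuous function $k$ is a \textit{subsolution} if $k''+k\geq0$ in the sense of distributions, a \textit{supersolution} if $-k$ is a subsolution, and a \textit{solution} if it is both.
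\end{definition}

Subsolutions obey the maximum principle: one that is nonpositive at the ends of an interval of length less than $\pi$ is nonpositive throughout it. For $0<\ell<2\pi$ the only $\ell$--periodic solution is $0$.

\begin{lemma}\label{maxlemma}
Let $k$ be a nonzero $\ell$--periodic subsolution, where $\pi\leq\ell<2\pi$. Then $k$ is positive on some open interval of length $\pi$, and $k$ is not nonpositive throughout any interval of length $\pi$.
\end{lemma}
\begin{proof}
Integrating over a period gives $\int k\geq0$, so $k$ is positive somewhere. By the maximum principle each component of $\{k>0\}$ has length at least $\pi$. Such a component cannot fit in the complement of an interval of length $\pi$, since $\ell-\pi<\pi$.
\end{proof}

\section{Loops of filtrations}\label{filtrationsection}

\begin{definition}
Let $W$ be a finite-dimensional vector space over $\F$. A \textit{filtration} of $W$ is a function $u\colon W\to\R\cup\{\infty\}$, infinite only at $0$, such that each $W^\alpha=\{v:u(v)\geq\alpha\}$ is a subspace. Its \textit{heights} are given by $\dim W^\alpha=\#\{k:\lambda_k\geq\alpha\}$.

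A \textit{loop of filtrations} is an $\ell$--periodic family $u_t$ such that $u_t(v)$ is continuous and piecewise analytic in $t$ for each $v\neq0$. Set
\[Q(W)=\int_0^\ell\sum_k\big((\lambda_k')^2-\lambda_k^2\big)\,dt.\]
\end{definition}

A subspace $U$ inherits a filtration by restriction, and $W/U$ inherits one by taking the maximum of $u$ over each coset. The heights of $W$ are those of $U$ together with those of $W/U$, so
\begin{equation}\label{additiveeqn}
Q(W)=Q(U)+Q(W/U).
\end{equation}
The dual space has the filtration $u^*(\xi)=-\max\{u(v):\xi(v)=1\}$. Its heights are the negatives of those of $W$, so $Q(W^*)=Q(W)$. Recall also that any two filtrations of $W$ have a common \textit{adapted basis}, meaning that every subspace in either filtration is spanned by basis vectors.

Let $V\subset\F^n$ be the subspace of vectors with even support. For $A\in\nc_n$ let $V(A)$ be spanned by the vectors $e_i+e_j$ with $i,j$ in the same block, so that $\dim V(A)=\rho(A)$. A point $x\in X_n$ gives the filtration with $V^\alpha=V(x^\alpha)$. It has the same heights as $x$, and $u(e_i+e_j)=x_{ij}$.

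An element of $V^*$ is a two-colouring of the strands, up to exchanging the colours. Recording the gaps where the colour changes identifies $V^*$ with the space of even sets of gaps. Under this identification the annihilator of $V(A)$ is $V(K(A))$. Hence the filtration dual to that of $x$ is the filtration of $x^*$.

\section{Counting crossings}\label{countingsection}

In this section and the next, $\pi<\ell<2\pi$. For $c\geq0$ and $s\in\R/\ell\mathbb{Z}$ define
\[b_{c,s}(t)=c\cos(t-s)\qquad(|t-s|\leq\ell/2).\]
This is an $\ell$--periodic subsolution, with a single corner at $s+\ell/2$ if $c>0$.

\begin{lemma}\label{cyclelemma}
Let $U_0,U_1,\ldots,U_m=U_0$ be subspaces, with one of $U_i,U_{i+1}$ contained in the other for each $i$. Then
\[\dim\sum_iU_i-\dim\bigcap_iU_i\leq\frac12\sum_{i=0}^{m-1}|\dim U_{i+1}-\dim U_i|.\]
\end{lemma}
\begin{proof}
Consider the closed sequences $U_i+U_0$ and $U_i\cap U_0$. At each step their dimensions move in the same direction, and the two changes add up to the change in $\dim U_i$. So if their total variations are $N_+$ and $N_-$, the right hand side is $(N_++N_-)/2$. The first sequence rises by $N_+/2$ in total, which gives $\dim\sum U_i\leq\dim U_0+N_+/2$. The second falls by $N_-/2$ in total, which gives $\dim\bigcap U_i\geq\dim U_0-N_-/2$.
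\end{proof}

\begin{proposition}\label{croftonprop}
Suppose $Q(W)<0$. Then there are $c>0$ and $s$ for which one of the following holds.
\begin{itemize}
\item[(i)] Some nonzero $v\in W$ has $u_t(v)\geq b_{c,s}(t)$ for all $t$.
\item[(ii)] Some nonzero $\xi\in W^*$ has $u_t^*(\xi)>-b_{c,s}(t)$ for all $t$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $d=\dim W$, and let $N(c,s)$ be the number of pairs $(k,t)$ with $\lambda_k(t)=b_{c,s}(t)$. Choose $C$ with $C^2>\lambda_k^2+(\lambda_k')^2$ everywhere, for all $k$.

Fix a height $\lambda$. A crossing of $\lambda$ with some $b_{c,s}$, away from the corner, is determined by its time $t$ and the slope $\sigma=b_{c,s}'(t)$. Indeed $\lambda(t)+i\sigma=ce^{-i(t-s)}$. Differentiating this relation gives
\[c\,dc\wedge ds=(\lambda'(t)-\sigma)\,dt\wedge d\sigma.\]
Crossings with $c\leq C$ have $|\sigma|\leq S$, where $S^2=C^2-\lambda(t)^2$, and
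\[\int_{-S}^S|\lambda'-\sigma|\,d\sigma=C^2-\lambda^2+(\lambda')^2.\]
By the area formula, summed over the heights,
\[\int_{c\leq C}N(c,s)\,c\,dc\,ds\leq d\ell C^2+Q(W)<\int_{c\leq C}2d\,c\,dc\,ds.\]
Hence $N(c,s)<2d$ on a set of positive measure. For almost every $(c,s)$ all crossings are transverse and occur away from the corners of the functions involved. Choose such a pair with $N(c,s)<2d$.

Let $U_t=\{v:u_t(v)\geq b_{c,s}(t)\}$. This subspace is constant between crossing times, and at a crossing time it contains its values on either side. By transversality the total variation of $\dim U_t$ is $N(c,s)$. Lemma \ref{cyclelemma} now gives $\dim\sum U_t-\dim\bigcap U_t<d$. So either $\bigcap U_t\neq0$, which is (i), or some $\xi\neq0$ annihilates every $U_t$, which is (ii).
\end{proof}

\section{Choosing a subspace}\label{choosingsection}

Alternative (ii) is of no use to us, because $-b_{c,s}$ is a supersolution. We remove it by passing to a subspace.

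\begin{lemma}\label{scalarlemma}
If $y$ is $\ell$--periodic and Lipschitz, and $y(s)+y(s+\pi)=0$ for some $s$, then $\int_0^\ell((y')^2-y^2)\,dt\geq0$.
\end{lemma}
\begin{proof}
On $[s,s+\pi]$, subtracting $y(s)\cos(t-s)$ from $y$ leaves the integral unchanged and makes $y$ vanish at both ends. So this part is nonnegative by Wirtinger's inequality. The rest of the circle has length $T=\ell-\pi<\pi$. There the integral is minimised by the solution with the same end values, for which it equals $2y(s)^2\cot(T/2)\geq0$.
\end{proof}

\begin{proposition}\label{vectorprop}
Suppose $Q(W)<0$. Then there are $c>0$, $s$ and a nonzero vector in $W$ or in $W^*$ whose filtration value is at least $b_{c,s}(t)$ for all $t$.
\end{proposition}
\begin{proof}
For a nonzero subspace $U$ and a time $s$, take a basis $(v_j)$ of $U$ adapted to $u_s$ and $u_{s+\pi}$, and set $\sigma_j=u_s(v_j)+u_{s+\pi}(v_j)$. Define $m(U,s)=\min_j\sigma_j$. Using the dual basis we see that
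\begin{equation}\label{meqn}
m(U,s)=\min_{0\neq\xi\in U^*}\big(-u_s^*(\xi)-u_{s+\pi}^*(\xi)\big).
\end{equation}
In particular $m(U,s)$ is continuous in $s$.

Let $U^+$ and $U^0$ be spanned by the $v_j$ with $\sigma_j>0$ and $\sigma_j\geq0$ respectively. The basis filters $U^0/U^+$ by lines, and the height of each line satisfies the hypothesis of Lemma \ref{scalarlemma}. By \eqref{additiveeqn},
\begin{equation}\label{middleeqn}
Q(U^0/U^+)\geq0.
\end{equation}

Apply this with $U=W$ and $s=0$. It shows that $Q(W^+)<0$ or $Q(W/W^0)<0$. In the second case replace $W$ by $W^*$, which contains $(W/W^0)^*$. Either way there is now a subspace $U$ with $Q(U)<0$ and $m(U,s)>0$ for some $s$. Choose such a subspace of least dimension.

We claim that $m(U,s)>0$ for all $s$. If not, then $m(U,s)=0$ for some $s$. For this $s$ we have $U^+\subsetneq U^0=U$, and \eqref{middleeqn} gives $Q(U^+)<0$. Since $m(U^+,s)>0$, this contradicts the choice of $U$.

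Now apply Proposition \ref{croftonprop} to $U$. The function $b_{c,s}$ vanishes at $s\pm\pi/2$. So (ii) and \eqref{meqn} would give $m(U,s-\pi/2)<0$. Hence (i) holds.
\end{proof}

\section{Convex functions}\label{convexsection}

By an \textit{interval} we mean a nonempty proper set of cyclically consecutive strands. For an interval $I$, let $\tr_I(x)$ be the sum of the heights of the restriction $x|_I$. Let $\tr(x)$ be the sum of all the heights of $x$, and set $\varphi_I=\tr-\tr_I-\tr_{I^c}$. If $k_I(\alpha)$ is the number of blocks of $x^\alpha$ that meet both $I$ and $I^c$, then counting blocks gives
\begin{equation}\label{phieqn}
\varphi_I(x)=\int_{\R}\big(k_I(\alpha)-\mathbf{1}_{\alpha<0}\big)\,d\alpha.
\end{equation}
In particular $\varphi_{\{i\}}(x)=\max_jx_{ij}$. We denote this by $g_i(x)$. Note also that $\tr_{\{i,j\}}(x)=x_{ij}$ for adjacent strands $i,j$.

\begin{lemma}\label{flowlemma}
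For $h\geq0$ there is a map $\Phi_h\colon X_n\to X_n$, piecewise linear in $(h,x)$, with $\Phi_0$ the identity and with the following property. The heights of $x|_I$ occur among those of $x$, and $\Phi_h$ increases these by $h$ while leaving the others unchanged.
\end{lemma}
\begin{proof}
Let $A\leq A'$ be noncrossing partitions. Form $A''$ by merging those blocks of $A$ that meet $I$ and lie in a common block of $A'$. Then $A''$ is noncrossing. Indeed, blocks lying in different blocks of $A'$ do not cross. If instead $D$ is a block of $A$ that misses $I$, then $I$ lies in a single gap of $D$, and so does every block of $A$ that meets $I$. We have
\[\rho(A'')=\rho(A)-\rho(A|_I)+\rho(A'|_I).\]
Since $A''\leq A'$, the heights of $x|_I$ occur among those of $x$. Define $(\Phi_hx)^\alpha=A''$ for $A=x^\alpha$ and $A'=x^{\alpha-h}$. Each coordinate of $\Phi_hx$ is a maximum of minima of numbers $x_{ij}$ and $x_{ij}+h$, so the map is piecewise linear.
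\end{proof}

Now let $f$ be a closed local geodesic in $L_n$ of length less than $2\pi$. For each $t_0$, the path
\begin{equation}\label{lineeqn}
p(\tau)=\sqrt{1+\tau^2}\,f(t_0+\arctan\tau)
\end{equation}
is a piecewise linear, unit speed geodesic in $X_n$ for $\tau$ near $0$. A positively homogeneous function is concave along $p$ exactly when it is a supersolution along $f$ near $t_0$.

\begin{proposition}\label{convexprop}
For each interval $I$, the function $\tr_I(f)$ is a supersolution and $\varphi_I(f)$ is a subsolution.
\end{proposition}
\begin{proof}
Let $h(\tau)\geq0$ be piecewise linear and supported near $0$. By Lemma \ref{flowlemma}, the energy of the path $\Phi_{\varepsilon h(\tau)}p(\tau)$ exceeds that of $p$ by
\[2\varepsilon\int\tr_I(p)'\,h'\,d\tau+O(\varepsilon^2).\]
As $p$ minimises energy, the integral is nonnegative. Thus $\tr_I(p)$ is concave. The second statement follows because $\tr(f)=0$.
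\end{proof}

\begin{lemma}\label{nonzerolemma}
Suppose $f$ is not shrinkable. Then $\tr_I(f)\not\equiv0$ for every interval with $|I|\geq2$, and $\varphi_I(f)\not\equiv0$ for every interval.
\end{lemma}
\begin{proof}
Suppose $\tr_I(f)\equiv0$, and let $m=|I|-1$, so that $0<m<r$. The loop $\Phi_hf$ has unit speed and constant trace $mh$, and the squares of its heights sum to $1+mh^2$. Subtract the mean height and rescale into $L_n$. This divides the length of $f$ by $\sqrt{1+mh^2(1-m/r)}$. Letting $h\to\infty$ shows that $f$ is shrinkable.

If $\varphi_I(f)\equiv0$ then the supersolutions $\tr_I(f)$ and $\tr_{I^c}(f)$ sum to zero. Both are then solutions, and so vanish. At least one of $I,I^c$ has two or more strands, so this contradicts the first statement.
\end{proof}

\section{Ruling out small colour classes}\label{smallsection}

Throughout this section $f$ is as in Theorem \ref{fourthm}, and we fix a splitting with red set $R$ and function $a$. Every block of $f(t)^\alpha$ has a single colour when $\alpha>a(t)$. Call two red strands \textit{neighbours} if one of the two open arcs between them contains no red strand.

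\begin{lemma}\label{alivelemma}
For each strand $i$ there is an open time interval of length $\pi$ on which $g_i(f)>a$.
\end{lemma}
\begin{proof}
The function $g_i(f)-a$ is a subsolution. If it were zero then $g_i(f)$ would be a solution, and hence zero, contrary to Lemma \ref{nonzerolemma}. Now apply Lemma \ref{maxlemma}.
\end{proof}

\begin{lemma}\label{shieldlemma}
Let $i,j$ be red neighbours, and let $I$ be the set of strands in an arc between them that contains no red strand. Suppose $f_{ij}>a$ on an open time interval $J$ of length $\pi$. Then $I$ is empty, and $g_i(f)\neq f_{ij}$ at some time in $J$.
\end{lemma}
\begin{proof}
Suppose $I\neq\emptyset$, and let $t\in J$. For $\alpha\leq f_{ij}(t)$ the strands $i,j$ lie in one block of $f(t)^\alpha$. No other block can meet both $I$ and $I^c$ without crossing it, so $k_I(\alpha)\leq1$. If also $\alpha>a(t)$ then this block is red and misses $I$, so $k_I(\alpha)=0$. The same then holds for all larger $\alpha$. By \eqref{phieqn}, $\varphi_I(f)\leq a$ on $J$.

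Lemma \ref{maxlemma} now shows that the subsolution $\varphi_I(f)-a$ is zero. Thus $\varphi_I(f)$ is a solution and vanishes, contrary to Lemma \ref{nonzerolemma}. Hence $I$ is empty.

It follows that $f_{ij}$ is a supersolution, so $g_i(f)-f_{ij}$ is a subsolution. If this vanished on $J$ then it would vanish everywhere. Then $f_{ij}$ would be a solution and hence zero, again contrary to Lemma \ref{nonzerolemma}.
\end{proof}

\begin{lemma}\label{straightlemma}
Suppose $|R|=3$, and let $\alpha>a(t_0)$ be a height of $f(t_0)|_R$. Then, for $t$ near $t_0$, the heights of $f(t)|_R$ close to $\alpha$ can be labelled so that each is a solution.
\end{lemma}
\begin{proof}
Let $x=f(t_0)$. A point near $x$ is given by a filtration of each lattice interval $[x^{>\beta},x^\beta]$, where $\beta$ runs over the distinct heights of $x$. Each of these intervals is a product over the blocks of $x^\beta$. Accordingly, $X_n$ is a metric product near $x$.

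The red blocks of $x^\alpha$ contribute a factor isometric to $\R$ or to $X_3$, and the red heights close to $\alpha$ are the heights in this factor. The geodesic \eqref{lineeqn} projects to a constant speed geodesic in each factor. Now $X_3$ is the product of $\R$ and a tripod. Its heights are $\mu\pm\nu$, where $\mu$ and $\nu$ are proportional to the $\R$--coordinate and to the distance from the centre of the tripod. Along a geodesic $\mu$ is affine and $\nu$ is the absolute value of an affine function. So the heights can be labelled to be affine in $\tau$, as required.
\end{proof}

\begin{proposition}\label{smallprop}
$|R|\geq4$.
\end{proposition}
\begin{proof}
If $R=\{i\}$ then $g_i(f)\leq a$, contrary to Lemma \ref{alivelemma}. If $R=\{i,j\}$ then Lemma \ref{alivelemma} gives $f_{ij}>a$ on an interval of length $\pi$. One of the arcs between $i$ and $j$ contains a blue strand, so this contradicts Lemma \ref{shieldlemma}.

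Suppose $R=\{i,j,k\}$. Any two of these strands are neighbours. Label them so that the arc between $i$ and $j$ that avoids $k$ contains a blue strand.

Case 1: $f_{ij}\leq f_{ik}$ whenever $f_{ij}>a$. Then $g_i(f)=f_{ik}>a$ on the interval given by Lemma \ref{alivelemma}. This contradicts Lemma \ref{shieldlemma} for the pair $i,k$.

Case 2: $f_{ij}>\max\{a,f_{ik}\}$ at some time $t_0$. Then $f_{ij}$ is the larger of the two red heights near $t_0$, and by Lemma \ref{straightlemma} it agrees there with a solution $y\colon\R\to\R$. Let $J$ be the component of $\{y>a\}$ containing $t_0$. As $y-a$ is a subsolution, $J$ has length at least $\pi$. By Lemma \ref{straightlemma}, $y$ remains a red height throughout $J$. Let $z$ be the other red height.

Let $(t_1,t_2)$ be the component of $\{t\in J:z<y\}$ containing $t_0$. The pair of red strands joined at the larger height cannot change while the two heights differ, so $f_{ij}=y>a$ on $(t_1,t_2)$.

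Suppose $t_2\in J$. Then $z(t_2)=y(t_2)>a(t_2)$, and $z$ is a solution for as long as it stays above $a$. So $z-y$ is a nonzero solution vanishing at $t_2$, and $z\geq y$ on $J\cap[t_2,t_2+\pi)$. Both red heights exceed $a$ on this set, and therefore so does $f_{ij}$. The same argument applies at $t_1$.

Hence $f_{ij}>a$ on $J\cap(t_1-\pi,t_2+\pi)$, which has length at least $\pi$. This contradicts Lemma \ref{shieldlemma}.
\end{proof}

\section{Completing and interpreting the proofs}\label{proofsection}

\begin{proof}[Proof of Theorem \ref{splitthm}]
Choose $\kappa>1$ with $\kappa\ell<2\pi$. The loop $t\mapsto f(t/\kappa)$ has period $\kappa\ell\in(\pi,2\pi)$. Since $f$ has unit speed and unit norm, the associated loop of filtrations has
\[Q(V)=(\kappa^{-1}-\kappa)\ell<0.\]
Proposition \ref{vectorprop} gives $c$, $s$ and a nonzero vector in $V$ or $V^*$ lying above $b_{c,s}$. All heights lie in $[-1,1]$, so $c\leq1$.

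Let $\kappa\to1$. There are only finitely many vectors, so along a subsequence the vector is constant and $(c,s)$ converges. In the limit the vector lies above $b_{c,s}$ for $f$ itself, now with $c\geq0$ and period $\ell$.

Suppose the vector is $\xi\in V^*$, and regard it as a colouring. If $i$ and $j$ have different colours then $\xi(e_i+e_j)=1$, so
\[f_{ij}(t)=u_t(e_i+e_j)\leq-u_t^*(\xi)\leq-b_{c,s}(t).\]
This is a splitting of $f$. If instead the vector lies in $V=(V^*)^*$, the same argument gives a splitting of $f^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fourthm}]
Apply Proposition \ref{smallprop} to each of the two colours.
\end{proof}

\begin{corollary}\label{finalcor}
Suppose $n$ is least such that $L_n$ is not CAT(1). Then $L_n$ contains a closed local geodesic of length less than $2\pi$ that has a splitting with at least four strands of each colour. In particular $n\geq8$.
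\end{corollary}
\begin{proof}
Links in $L_n$ are spherical joins of spheres and copies of $L_m$ with $m<n$, so $L_n$ is locally CAT(1) (see \cite{BM,HKS}). By Bowditch \cite{Bowditch}, a compact, locally CAT(1) space that is not CAT(1) contains a closed local geodesic $f$ of length less than $2\pi$, and no such geodesic is shrinkable. Duality is an isometry, so $f^*$ has the same properties. Now apply Theorems \ref{splitthm} and \ref{fourthm}.
\end{proof}

\begin{remark}
To prove the conjecture it therefore remains to exclude splittings in which both colours have at least four strands. The argument of Section \ref{smallsection} does not do so. It relies on Lemma \ref{straightlemma}, whose proof uses that at most two red heights can meet. With four red strands, three heights can meet at a vertex of type $\nc_4$, where a geodesic may turn.
\end{remark}

\end{document}
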